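\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\A{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness without strict convexity]{Characterization of uniqueness for monotone equations and non-strictly convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all maximal monotone graphs $\A$ in $\R^N$ and $\beta$ in $\R$ for which continuous solutions of $-\dv \A(\nabla u)+\beta(u)\ni 0$ obey the comparison principle. The principle fails if, and only if, $\A$ is affine with skew-symmetric linear part on some open set and $\beta$ vanishes on some interval. No ellipticity, smoothness or symmetry is assumed. For a functional $\int f(\nabla u)-\lambda u$ with $f$ convex and of arbitrary growth, continuous minimizers are always determined by their boundary values when $\lambda\neq0$; when $\lambda=0$ this holds exactly if $f$ is affine on no open set. For $\lambda\ne0$ we also show that, among Lipschitz functions, the energy grows quadratically away from the minimizer, with a constant independent of $f$.
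\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{The anisotropic $p$-capacity and the loss of strict convexity}

Given a norm $F$ in $\R^N$ and $1<p<N$, the anisotropic $p$-capacity of a compact set $K$ is
\[
{\rm Cap}_p^F(K)=\inf\Big\{\int_{\R^N}F^p(\nabla u)\,:\,u\in C_c^\infty(\R^N),\ u\ge1\text{ in }K\Big\}.
\]
Its geometric applications, such as \cite{BC,XY}, rely on the uniqueness of the capacitary potential and on comparison with barriers. Both are usually obtained from the strict convexity of $F^p$. Cabezas-Rivas, Moll and Solera \cite{CMS} allowed every norm, crystalline ones included, and identified the minimizers with the solutions of
\[
\dv z=0,\qquad z\in\partial F^p(\nabla u).
\]
They proved comparison and uniqueness for strictly convex norms only. In view of an example with $p=1$, they did not expect uniqueness in general.

This is an instance of a basic question in the calculus of variations: {\it for which convex integrands $f$ is a minimizer of $\int f(\nabla u)$ determined by its boundary values?} Strict convexity is sufficient. At the other extreme, if $f$ is affine near a point $\xi_0$, then every small, smooth, compactly supported perturbation of $\xi_0\cdot x$ is a minimizer. In between lie the integrands whose graphs contain faces of dimensions $1,\dots,N-1$. They include powers of crystalline norms and many convex envelopes of non-convex integrands, and they have so far been treated case by case.

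We prove that an open affine piece is the only obstruction. The corresponding statement also holds for equations with no variational structure, and we start with these.

\subsection{Characterization of the comparison principle}

Let $\A\subset\R^N\times\R^N$ and $\beta\subset\R\times\R$ be maximal monotone graphs, and consider
\begin{equation}\label{eq}
-\dv z+b=0,\qquad z\in\A(\nabla u),\quad b\in\beta(u),
\end{equation}
in an open set $\Omega\subset\R^N$. Subsolutions and supersolutions are understood in the weak sense and are continuous in $\Omega$ (Definition \ref{def-sol}). We write $u\le v$ {\it at the boundary} if
\begin{equation}\label{BC}
\{x\in\Omega:u(x)-v(x)\ge t\}\ \text{ is compact for every }t>0.
\end{equation}
This means that $\limsup(u-v)\le0$ at $\partial\Omega$, and also at infinity if $\Omega$ is unbounded.

\begin{definition}\label{flat}
The pair $(\A,\beta)$ is {\rm flat} if both of the following hold:
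\begin{itemize}
\item[(F1)] there are $z_0\in\R^N$ and a skew-symmetric matrix $S$ such that $z_0+S\xi\in\A(\xi)$ for all $\xi$ in a non-empty open set;
\item[(F2)] $0\in\beta(s)$ for all $s$ in a non-empty open interval.
\end{itemize}
\end{definition}

Since $\dv(S\nabla u)=0$ for every $u$, flatness says that on some open set of values of $(u,\nabla u)$ the equation reduces to $0=0$. Our main result is the following.

\begin{theorem}[Characterization of the comparison principle]\label{main}
For maximal monotone graphs $\A$ and $\beta$, the following are equivalent:
\begin{itemize}
\item[(a)] $(\A,\beta)$ is not flat.
\item[(b)] If $u$ is a subsolution and $v$ is a supersolution of \eqref{eq} in an open set $\Omega$, and $u\le v$ at the boundary, then $u\le v$ in $\Omega$.
\item[(c)] Two solutions of \eqref{eq} in a ball that agree near its boundary are equal.
\end{itemize}
\end{theorem}

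In the theory of Minty \cite{Minty} and Leray and Lions \cite{LL}, monotonicity is enough for existence under growth and coercivity conditions, while uniqueness is obtained by assuming that $\A$ or $\beta$ is strictly monotone. Theorem \ref{main} replaces this assumption by one that is necessary and sufficient. For instance, if $\lambda\neq 0$ is a constant, then $-\dv\A(\nabla u)\ni\lambda$ obeys the comparison principle for {\it every} $\A$.

Let us describe the proof. If comparison fails, the usual test function gives equality in the monotonicity inequality between $\nabla u(x)$ and $\nabla v(x)$. This says little when $\A$ is not strictly monotone. However, the graphs of $u$ and $v+{\rm const}$ then cross in a compact set, and they still do so after a small translation. Hence equality holds between $\nabla u(y)$ and $\nabla v(x)$ for {\it all nearby pairs} $x,y$. A second test, with the mollified difference $u-v$, shows that in a whole ball the gradients and fluxes of both functions lie in one affine subspace on which the form $\xi\cdot z$ vanishes on differences. Unless (F1) holds, $u-v$ is then constant along some direction in this ball. This is impossible at an extreme point of the set where $u-v$ is maximal.

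Comparison with translates is an old device. It underlies the Haar--Rad\'o theorem (see \cite{MT}), and Barles and Busca \cite{BB} used it for degenerate equations in the viscosity setting. The variance identity behind the second test is familiar from the use of Young measures for monotone operators. What is new here, to our knowledge, is the local rigidity obtained from the equality cases of all translates at once.

\subsection{Uniqueness of minimizers}

Let $f:\R^N\to(-\infty,+\infty]$ be proper, convex and lower semicontinuous, let $G:\R\to\R$ be convex, and set
\begin{equation}\label{I}
I(u;E)=\int_E f(\nabla u)+G(u).
\end{equation}
Without growth conditions, minimizers need not satisfy \eqref{eq} with an integrable flux. We therefore give a separate, variational proof of the next result. Subminimizers and superminimizers are continuous in $\Omega$ by convention (Definition \ref{def-min}).

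\begin{theorem}[Comparison of minimizers]\label{var}
The following are equivalent:
\begin{itemize}
\item[(a)] Either $f$ is affine on no non-empty open set, or $G$ is constant on no non-empty open interval.
\item[(b)] If $u$ is a subminimizer and $v$ is a superminimizer of $I$ in an open set $\Omega$, and $u\le v$ at the boundary, then $u\le v$ in $\Omega$.
\end{itemize}
\end{theorem}

In the standard settings continuity is automatic, and we obtain uniqueness in the whole energy space. We say that $f$ has {\it $p$-growth} if $c|\xi|^p-C\le f(\xi)\le C(1+|\xi|^p)$ for some $c,C>0$.

\begin{corollary}\label{dir}
Let $\Omega$ be a bounded Lipschitz domain, $1<p<\infty$, $\varphi\in W^{1-\frac1p,p}(\partial\Omega)$ and $\lambda\in\R$. Assume one of the following:
\begin{itemize}
\item[(i)] $f$ has $p$-growth and $\varphi$ is continuous;
\item[(ii)] $f$ has $p$-growth and the segments on which it is affine have bounded length;
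\item[(iii)] $f=+\infty$ outside a bounded set and some function with trace $\varphi$ has finite energy.
\end{itemize}
If $\lambda\ne0$, or if $f$ is affine on no non-empty open set, then $\int_\Omega f(\nabla u)-\lambda u$ has exactly one minimizer among the functions in $W^{1,p}(\Omega)$ with trace $\varphi$. In the remaining case there are affine data with infinitely many minimizers.
\end{corollary}

We do not know whether the continuity of $\varphi$ can be dropped in (i). When $f$ does have open affine pieces, the same method shows that they account for every instance of non-uniqueness.

\begin{theorem}[Description of non-uniqueness]\label{struct}
Let $G=0$, let $\Omega$ be bounded, and let $u,v\in C(\overline\Omega)$ be distinct minimizers with $u=v$ on $\partial\Omega$.
\begin{itemize}
\item[(a)] Some minimizer with the same boundary values is smooth in a ball, and its gradient there lies in an open set on which $f$ is affine.
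\item[(b)] Suppose that $f$ is finite and differentiable. For each connected component $W$ of $\{u\ne v\}$ there is a convex set with non-empty interior on which $f$ is affine and which contains $\nabla u$ and $\nabla v$ a.e. in $W$.
\end{itemize}
\end{theorem}

The earlier results that we know concern particular data or particular integrands. For affine data, the role of $N$-dimensional faces was found by Cellina \cite{Cel} and Friesecke \cite{Fri}. For general data, Marcellini \cite{Mar} proved uniqueness for radial integrands in convex domains, provided that some minimizer is $C^1$ without critical points; see Lussardi and Mascolo \cite{LM} for an extension. Problems with a source were studied by Kawohl, Star\'a and Wittum \cite{KSW}, Bouchitt\'e and Bousquet \cite{BoBo} and Lledos \cite{Ll1,Ll2}. These works treat radial integrands, with restrictions on the domain, the data or the dimension, and they rest on a fine analysis of level sets. For least gradient problems see \cite{SWZ,Gor}. A characterization in the same spirit as ours is known for $L^\infty$ functionals, by Armstrong, Crandall, Julin and Smart \cite{ACJS}.

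For $f=F^p$ and $G=0$, uniqueness holds for every norm, contrary to the expectation in \cite{CMS}. This particular case already follows from a theorem of Cheeger on metric measure spaces \cite[Theorem 7.14]{Ch}. His argument needs the strict convexity of $r\mapsto r^p$, and we recall it in Remark \ref{cheeger}.

\subsection{Source terms and stability}

Uniqueness can fail when the source depends on $x$ (Appendix \ref{app}). It can only do so under constraints of Pohozaev type, and these do not involve the operator.

\begin{theorem}\label{source}
Let $\A$ be monotone and $g\in C^1(\Omega)$. Let $u$ be a subsolution and $v$ a supersolution of $-\dv\A(\nabla u)\ni g$ in $\Omega$, with $u\le v$ at the boundary. Then, for every $t>0$,
\begin{equation}\label{poh}
\int_\Omega(u-v-t)^+\,\nabla g=0,\qquad\int_\Omega(u-v-t)^+\,(g+x\cdot\nabla g)=0.
\end{equation}
Hence $u\le v$ in $\Omega$ if there are $\kappa\in\R$ and $a\in\R^N$ such that
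\begin{equation}\label{cond-g}
\kappa g+(a+\kappa x)\cdot\nabla g>0\quad\text{a.e. in }\Omega.
\end{equation}
\end{theorem}

Condition \eqref{cond-g} holds if $g>{\rm diam}(\Omega)|\nabla g|$. Thus the uniqueness for slowly varying sources, obtained in \cite{Ll1} for a particular integrand, is valid for all monotone operators. The strict inequality cannot be relaxed.

For a constant source, uniqueness has a quantitative form in which $f$ does not appear.

\begin{theorem}[Quadratic growth of the energy]\label{quad}
Let $\Omega$ be a bounded open set of diameter $D$, and let $G(s)=-\lambda s$. Let $u,\zeta$ be $L$-Lipschitz on $\overline\Omega$, with $u=\zeta$ on $\partial\Omega$. If $u$ is a minimizer and $I(u;\Omega)<\infty$, then
\[
I(\zeta;\Omega)-I(u;\Omega)\ \ge\ \frac{|\lambda|}{384\,LD}\int_\Omega(\zeta-u)^2 .
\]
\end{theorem}

The exponent $2$ is optimal, as $f(\xi)=|\xi|^2$ shows.

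\subsection{Geometric and physical examples}\label{examples}

Let $N\ge2$ and $f=h\circ F$, where $F$ is a norm and $h$ is convex and strictly increasing on $[0,\infty)$. Restricting $f$ to rays shows that it is affine on an open set if, and only if, $h$ is affine on an interval {\it and} the unit ball of $F$ has a face of dimension $N-1$. So neither a crystalline anisotropy nor an affine part of $h$ can destroy uniqueness alone, but together they do. This agrees with the example for $p=1$ and the $\ell_1$ norm in \cite{CMS}.

The optimal design of a bar made of two materials under torsion \cite{GKR,KSW} leads, after relaxation, to integrands such as
\begin{equation}\label{h}
f(\xi)=h(|\xi|),\qquad h(r)=\begin{cases}r^2/2,&0\le r\le1,\\ r-1/2,&1\le r\le2,\\ r^2/4+1/2,&r\ge2.\end{cases}
\end{equation}
Corollary \ref{dir} (ii) gives a unique minimizer for all $\lambda$ and all boundary data, in every Lipschitz domain of any dimension $N\ge2$ and any topology. Case (iii) covers gradient constraints, such as those in the variational principles for random height functions \cite{CKP}.

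\subsection{Structure of the paper}

Section \ref{back} contains the definitions and four elementary lemmas. Theorem \ref{main} is proved in Section \ref{sec-main}, and Theorems \ref{var} and \ref{struct} in Section \ref{sec-var}. Section \ref{sec-source} uses dilations to prove Theorems \ref{source} and \ref{quad}. Section \ref{sec-dir} deals with the Dirichlet problem and returns to the $p$-capacity. The appendix shows that dependence on $x$ cannot be allowed in general.

\section{Notation and background material}\label{back}

\subsection{Monotone graphs}

For $Z=(\xi,z)\in\R^N\times\R^N$ we set $Q(Z)=\xi\cdot z$. A set $\A\subset\R^{2N}$ is {\it monotone} if $Q(Z-Z')\ge0$ for all $Z,Z'\in\A$. It is {\it maximal monotone} if, in addition, it contains every $Z$ such that $Q(Z-Z')\ge0$ for all $Z'\in\A$. In that case $\A$ is closed. We write $z\in\A(\xi)$ for $(\xi,z)\in\A$.

Let $\mu$ be a probability measure on $\R^{2N}$ for which $|Z|$ and $Q(Z)$ are integrable. We denote its barycenter by $\bar\mu$ and put
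\[
V(\mu)=\int Q\,d\mu-Q(\bar\mu).
\]

\begin{lemma}\label{variance}
For two such measures,
\[
\iint Q(Z-Z')\,d\mu(Z)\,d\nu(Z')=Q(\bar\mu-\bar\nu)+V(\mu)+V(\nu).
\]
If $\mu$ is concentrated on a monotone set, then $V(\mu)\ge0$, with equality if, and only if, $Q(Z-Z')=0$ for all $Z,Z'\in\supp\mu$.
\end{lemma}

\begin{proof}
The identity follows by expanding the quadratic form. For $\nu=\mu$ it reads $2V(\mu)=\iint Q(Z-Z')\,d\mu\,d\mu$, and the integrand is continuous and a.e. non-negative.
\end{proof}

\begin{lemma}\label{null}
Let $\A$ be maximal monotone, and let $\Gamma\subset\A$ satisfy $Q(Z-Z')=0$ for all $Z,Z'\in\Gamma$. Suppose that $\{\xi:(\xi,z)\in\Gamma\text{ for some }z\}$ is contained in no affine hyperplane. Then there are $z_*\in\R^N$ and a skew-symmetric $S$ such that $z=z_*+S\xi$ for all $(\xi,z)\in\Gamma$, and {\rm (F1)} holds.
\end{lemma}

\begin{proof}
Choose $Z_i=(\xi_i,z_i)\in\Gamma$, $0\le i\le N$, with $\xi_0,\dots,\xi_N$ affinely independent. Define $z_*$ and $S$ by $z_i=z_*+S\xi_i$. The vectors $e_i=\xi_i-\xi_0$, $i\ge1$, form a basis, and
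\[
e_i\cdot Se_i=Q(Z_i-Z_0)=0,\qquad(e_i-e_j)\cdot S(e_i-e_j)=Q(Z_i-Z_j)=0.
\]
Hence $S$ is skew-symmetric. Given $Z=(\xi,z)\in\Gamma$, let $\eta=z-z_*-S\xi$. Then $0=Q(Z-Z_i)=\eta\cdot(\xi-\xi_i)$ for every $i$. So $\eta\cdot e_i=0$ for $i\ge1$, and $\eta=0$.

Finally, let $\mu=\sum\theta_i\delta_{Z_i}$ be a probability measure. Then $V(\mu)=0$, and Lemma \ref{variance} with $\nu=\delta_{Z'}$ gives
\[
Q(\bar\mu-Z')=\sum_i\theta_i\,Q(Z_i-Z')\ge0\qquad\text{for all }Z'\in\A.
\]
By maximality, $\bar\mu\in\A$. Thus $z_*+S\xi\in\A(\xi)$ for all $\xi$ in the simplex with vertices $\xi_i$.
\end{proof}

\subsection{Solutions and minimizers}

In the next definition $p\in[1,\infty]$ is arbitrary, but it is the same for the two functions being compared.

\begin{definition}\label{def-sol}
A function $u\in C(\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$ is a {\rm subsolution} of \eqref{eq} if there are $z_u\in L^{p'}_{\rm loc}(\Omega;\R^N)$ and $b_u\in L^1_{\rm loc}(\Omega)$, with $z_u\in\A(\nabla u)$ and $b_u\in\beta(u)$ a.e., such that $-\dv z_u+b_u\le0$ in the sense of distributions. Supersolutions and solutions are defined with $\ge$ and $=$. For the equation in Theorem \ref{source} we take $b_u=-g$.
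\end{definition}

In each case $m_u=-\dv z_u+b_u$ is a Radon measure of constant sign. By mollification,
\begin{equation}\label{test}
\int\phi\,dm_u=\int z_u\cdot\nabla\phi+b_u\phi\qquad\text{for all }\phi\in C_c(\Omega)\cap W^{1,p}(\Omega).
\end{equation}

\begin{definition}\label{def-min}
A function $u\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$ with $f(\nabla u)\in L^1_{\rm loc}(\Omega)$ is a {\rm superminimizer} of $I$ if
\[
I(u+\phi;\supp\phi)\ge I(u;\supp\phi)\qquad\text{for all }0\le\phi\in C_c(\Omega)\cap W^{1,1}(\Omega).
\]
It is a {\rm subminimizer} if this holds for all $\phi\le0$, and a {\rm minimizer} if it holds for all $\phi$.
\end{definition}

The integrals are well defined because $f$ lies above an affine function. If $v$ is a superminimizer and $c\ge0$, then so is $v+c$, since $G(s+c+\phi)-G(s+c)\ge G(s+\phi)-G(s)$ for $\phi\ge0$.

\subsection{Two facts on convexity}

\begin{lemma}\label{jensen}
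Let $g:\R^d\to(-\infty,+\infty]$ be convex and lower semicontinuous. Let $\mu$ be a probability measure with barycenter $\bar\mu$ such that $g(\bar\mu)=\int g\,d\mu<\infty$.
\begin{itemize}
\item[(a)] If $\mu$ is concentrated on no affine hyperplane, then $g$ is affine in a neighbourhood of $\bar\mu$.
\item[(b)] If $g$ is finite and differentiable, then $\nabla g=\nabla g(\bar\mu)$ $\mu$-a.e.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\mu$ is concentrated on a convex set $C$, then $\bar\mu$ is an interior point of $C$. Otherwise there is $e\ne0$ with $e\cdot(\xi-\bar\mu)\le0$ on $C$, and integration shows that equality holds $\mu$-a.e., which is excluded. Applying this to $C=\{g<\infty\}$, we find an affine function $\ell\le g$ with $\ell(\bar\mu)=g(\bar\mu)$. Since $\int(g-\ell)\,d\mu=0$, the measure is concentrated on the convex set $\{g=\ell\}$. Hence $\bar\mu$ is interior to this set.

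(b) With $\ell$ the tangent function at $\bar\mu$, we again have $g=\ell$ $\mu$-a.e. These points are minima of $g-\ell$.
\end{proof}

\begin{lemma}\label{extreme}
Let $w\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$, and suppose that the set $M$ where $w$ attains its maximum is non-empty and compact. Then there is $x_0\in M$ such that no derivative $e\cdot\nabla w$, $e\ne0$, vanishes a.e. in a ball centred at $x_0$.
\end{lemma}

\begin{proof}
Let $x_0$ maximize $|x|$ on $M$. If $e\cdot\nabla w=0$ near $x_0$, then $x_0\pm\varepsilon e\in M$ for small $\varepsilon>0$. One of these points has larger norm than $x_0$.
\end{proof}

\subsection{The standing notation}

\begin{notation}\label{not}
Let $u,v\in C(\Omega)$ satisfy \eqref{BC}, put $w=u-v$, and let $t>0$ be such that the compact set $K=\{w\ge t\}$ is non-empty. We fix $\delta>0$ so that the closed $3\delta$-neighbourhood $K'$ of $K$ lies in $\Omega$ and
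\begin{equation}\label{osc}
|u(x)-u(y)|+|v(x)-v(y)|<t\qquad\text{if }x,y\in K',\ |x-y|\le2\delta.
\end{equation}
We denote by $O$ the open $\delta$-neighbourhood of $K$. We also fix an even smooth kernel $\rho$ of integral one, positive in $B_\delta(0)$ and zero elsewhere. We write $u_h=u(\cdot+h)$ and $\bar u=u*\rho$, and likewise for other functions.
\end{notation}

By \eqref{osc}, for $|h|<2\delta$,
\begin{equation}\label{cross}
u_h-v<2t\ \text{ in }O\setminus K,\qquad u_h-v>2t\ \text{ in }\{w>3t\}.
\end{equation}
Moreover,
\begin{equation}\label{moll}
|\bar w-w|<t\ \text{ in }O,\qquad\overline{B_\delta(x)}\subset\{w>3t\}\ \text{ if }w(x)>4t.
\end{equation}

\section{The comparison principle for maximal monotone operators}\label{sec-main}

\subsection{Rigidity near a positive maximum}

\begin{proposition}\label{rigid}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq} satisfying \eqref{BC}. Suppose that $w=u-v$ has a positive maximum, attained at $x_0$. Then there are a ball $B$ centred at $x_0$, in which $w>0$, and a set $\Gamma\subset\A$ such that:
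\begin{itemize}
\item[(a)] $\dv z_u=b_u=b_v=\dv z_v$ in $B$;
\item[(b)] $(\nabla u,z_u)\in\Gamma$ and $(\nabla v,z_v)\in\Gamma$ a.e. in $B$;
\item[(c)] $Q(Z-Z')=0$ for all $Z,Z'\in\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Notation \ref{not} with $t=w(x_0)/6$, and set
\[
U=\{w>3t\},\qquad Y=(\nabla u,z_u),\qquad X=(\nabla v,z_v).
\]

\smallskip
{\bf Claim 1.} {\it For every $|h|<2\delta$ we have $Q(Y(x+h)-X(x))=0$ for a.e. $x\in U$. Moreover, {\rm (a)} holds in $U$.}

\smallskip
By \eqref{cross}, the function $\phi_h=(u_h-v-2t)^+$, defined in $O$, vanishes outside $K$ and is positive in $U$. The translate $u_h$ is a subsolution in $O$. So \eqref{test} gives
\begin{equation}\label{basic}
0\ge\int\phi_h\,dm_{u_h}-\int\phi_h\,dm_v
=\int_{\{\phi_h>0\}}Q(Y_h-X)+\int\big((b_u)_h-b_v\big)\phi_h.
\end{equation}
The first integrand on the right is non-negative because $\A$ is monotone. So is the second, because $\beta$ is monotone and $u_h>v$ where $\phi_h>0$. Hence both vanish a.e., which proves the first assertion.

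For $h=0$ we also get $b_u=b_v$ a.e. in $U$. In addition, equality holds in \eqref{basic}. Since $m_u\le0\le m_v$ and $\phi_0>0$ in $U$, both measures vanish in $U$. This proves Claim 1.

\smallskip
For $x\in U'=\{w>4t\}$, let $\mu_x$ and $\nu_x$ be the images of the measure $\rho(x-y)\,dy$ under $Y$ and $X$. They are concentrated on $\A$, and their barycenters are $\bar Y(x)$ and $\bar X(x)$. The function $Q$ is integrable with respect to them, since gradients are locally in $L^p$ and fluxes in $L^{p'}$. Note that
\[
V(\mu_x)=\big(Q(Y)*\rho\big)(x)-Q(\bar Y(x))
\]
is continuous in $x$, and so is $V(\nu_x)$.

\smallskip
{\bf Claim 2.} {\it $V(\mu_{x_0})=V(\nu_{x_0})=0$.}

\smallskip
Let $x\in U'$. By \eqref{moll}, Claim 1 and Fubini's theorem,
\begin{equation}\label{mixed}
Q(Y(y)-X(y'))=0\qquad\text{for a.e. }(y,y')\in B_\delta(x)\times B_\delta(x).
\end{equation}
Therefore Lemma \ref{variance} yields
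\begin{equation}\label{sign}
(\bar z_u-\bar z_v)\cdot\nabla\bar w\,(x)=Q\big(\bar Y(x)-\bar X(x)\big)=-V(\mu_x)-V(\nu_x).
\end{equation}
By Claim 1 and \eqref{moll}, the smooth field $\bar z_u-\bar z_v$ is divergence free in $U'$. Again by \eqref{moll}, the function $\psi=(\bar w-5t)^+$, defined in $O$, is Lipschitz, has compact support in $U'$, and is positive at $x_0$. Hence
\[
0=\int(\bar z_u-\bar z_v)\cdot\nabla\psi=-\int_{\{\psi>0\}}\big(V(\mu_x)+V(\nu_x)\big)\,dx.
\]
Both terms of the last integrand are continuous and non-negative, so they vanish at $x_0$. This proves Claim 2.

\smallskip
Take $B=B_\delta(x_0)\subset U$ and $\Gamma=\supp\mu_{x_0}\cup\supp\nu_{x_0}$. Then $\Gamma\subset\A$ because $\A$ is closed, and (b) holds because $\rho(x_0-\cdot)>0$ in $B$. If $Z$ and $Z'$ belong to the same support, (c) follows from Claim 2 and Lemma \ref{variance}. If they belong to different supports, it follows from \eqref{mixed} and the continuity of $Q$.
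\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Suppose that $w=u-v$ is positive somewhere. By \eqref{BC} it attains its maximum on a compact set. Let $x_0$ be given by Lemma \ref{extreme}, and let $B$ and $\Gamma$ be given by Proposition \ref{rigid}.

If the projection of $\Gamma$ to the first factor were contained in a hyperplane $\{e\cdot\xi=c\}$, then $e\cdot\nabla u=c=e\cdot\nabla v$ a.e. in $B$. This contradicts the choice of $x_0$. So Lemma \ref{null} applies. It gives (F1), together with $z_v=z_*+S\nabla v$ a.e. in $B$. As $S$ is skew-symmetric, $\dv z_v=0$ in $B$ in the sense of distributions. Hence $b_u=b_v=0$ a.e. in $B$. In particular there is $y\in B$ with
\[
0\in\beta(v(y)),\qquad0\in\beta(u(y)),\qquad v(y)<u(y).
\]
Since $\beta$ is maximal monotone, $0\in\beta(s)$ for all $s$ between these two values. Thus (F2) holds as well, and $(\A,\beta)$ is flat, contrary to (a).

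(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Let $(\A,\beta)$ be flat. Choose $\xi_0$ in the open set of (F1) and $s_0$ in the interval of (F2). Let $B$ be a small ball centred at the origin and $0\ne\phi\in C_c^\infty(B)$. For all small $\varepsilon$ the function
\begin{equation}\label{trivial}
u_\varepsilon(x)=s_0+\xi_0\cdot x+\varepsilon\phi(x)
\end{equation}
solves \eqref{eq} in $B$, with $z=z_0+S\nabla u_\varepsilon$ and $b=0$. So (c) fails.
\end{proof}

\section{Minimizers without growth conditions}\label{sec-var}

\subsection{Averaging the translates}

The following lemma plays the role of \eqref{basic}.

\begin{lemma}\label{swap}
Let $a$ be a subminimizer and $b$ a superminimizer in an open set $O$, and suppose that $(a-b)^+$ has compact support in $O$. Then $I(a;\{a>b\})=I(b;\{a>b\})$.
\end{lemma}

\begin{proof}
Compare $b$ with $b+(a-b)^+$, and $a$ with $a-(a-b)^+$. This gives the two opposite inequalities.
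\end{proof}

With Notation \ref{not}, for $x\in K$ we define probability measures $\mu_x$ on $\R^N$ and $\nu_x$ on $\R$ by
\begin{align*}
\int\chi\,d\mu_x&=\frac12\int\big[\chi(\nabla u(y))+\chi(\nabla v(y))\big]\rho(x-y)\,dy,\\
\int\chi\,d\nu_x&=\frac12\int\big[\chi(u(y))+\chi(v(y)+3t)\big]\rho(x-y)\,dy.
\end{align*}

\begin{proposition}\label{average}
Let $u$ be a subminimizer and $v$ a superminimizer satisfying \eqref{BC}. Put $b=v+2t$ and $U=\{w>4t\}$. Then there is $\zeta\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$ such that:
\begin{itemize}
\item[(a)] $\zeta\ge b$ in $\Omega$, $\zeta=b$ outside $K$, and $I(\zeta;K)=I(b;K)$;
\item[(b)] in $U$, the function $\zeta$ is smooth, $\zeta>b$, and $\nabla\zeta(x)$, $\zeta(x)$ are the barycenters of $\mu_x$, $\nu_x$;
\item[(c)] for a.e. $x\in U$,
\[
f(\nabla\zeta(x))=\int f\,d\mu_x<\infty,\qquad G(\zeta(x))=\int G\,d\nu_x.
\]
\end{itemize}
\end{proposition}

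\begin{proof}
For $|h|<\delta$ define, in $O$,
\[
\zeta^h=\max\{b,u_h\},\qquad\eta^h=\min\{\zeta^0,v_h+3t\}.
\]
By \eqref{osc}, $v_h+3t>b$ in $O$. Together with \eqref{cross}, this shows that $\zeta^h,\eta^h\ge b$, with equality in $O\setminus K$. We extend both functions by $b$ to $\Omega$.

Lemma \ref{swap}, applied to $u_h$ and $b$, gives $I(\zeta^h;K)=I(b;K)$. Next, $\eta^h$ differs from $\zeta^0$ exactly on the set $\{u>v_h+3t\}\subset K$, where $\zeta^0=u$. So Lemma \ref{swap}, applied to $u$ and $v_h+3t$, gives $I(\eta^h;K)=I(\zeta^0;K)=I(b;K)$.

Now let
\[
\zeta=\frac12\int(\zeta^h+\eta^h)\,\rho(h)\,dh.
\]
This function is continuous, $\zeta\ge b$, and $\zeta=b$ outside $K$. By Fubini's theorem it belongs to $W^{1,1}_{\rm loc}(\Omega)$, and its gradient is the average of the gradients. Since $b$ is a superminimizer, Jensen's inequality yields
\[
I(b;K)\le I(\zeta;K)\le\frac12\int\big[I(\zeta^h;K)+I(\eta^h;K)\big]\rho(h)\,dh=I(b;K).
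\]
This proves (a). It also shows that at a.e. point of $K$ equality holds in Jensen's inequality, both for $f$ and for $G$.

In $U$ we have $\zeta^h=u_h>b$ and $\eta^h=v_h+3t>b$, by \eqref{osc}. Hence $\zeta=\frac12(\bar u+\bar v+3t)$ there, and (b) and (c) follow.
\end{proof}

\subsection{Proof of the comparison of minimizers}

\begin{proof}[Proof of Theorem \ref{var}]
(a)$\Rightarrow$(b). Suppose that $w=u-v$ is positive somewhere, and let $x_0$ be a maximum point given by Lemma \ref{extreme}. Apply Proposition \ref{average} with $t=w(x_0)/5$. Choose $x\in U\cap B_{\delta/2}(x_0)$ at which (c) holds.

The measure $\mu_x$ is concentrated on no hyperplane $\{e\cdot\xi=c\}$. Otherwise $e\cdot\nabla w=0$ a.e. in $B_\delta(x)\supset B_{\delta/2}(x_0)$. The measure $\nu_x$ is not a Dirac mass, because $u>v+3t$ near $x$. By Lemma \ref{jensen} (a),
\begin{equation}\label{affine}
f\text{ is affine near }\nabla\zeta(x)\qquad\text{and}\qquad G\text{ is affine near }\zeta(x).
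\end{equation}
Let $k$ be the slope of $G$ near $\zeta(x)$. Take $0\le\phi\in C_c^\infty(U)$, not identically zero and supported in a small ball centred at $x$. For small $\varepsilon$ of either sign we have $\zeta+\varepsilon\phi\ge b$. Since $\zeta$ is smooth in $U$, \eqref{affine} gives
\[
0\le I(\zeta+\varepsilon\phi;K)-I(b;K)=I(\zeta+\varepsilon\phi;K)-I(\zeta;K)=\varepsilon k\int\phi.
\]
Hence $k=0$. So $f$ is affine on an open set and $G$ is constant on an interval, contrary to (a).

(b)$\Rightarrow$(a). Suppose that $f$ equals an affine function $\ell$ near $\xi_0$ and that $G$ is constant near $s_0$. By convexity, $f\ge\ell$ and $G\ge G(s_0)$ everywhere. The integral of $\ell(\nabla u)$ is unchanged by compactly supported perturbations of $u$. Therefore the functions \eqref{trivial} are minimizers in a small ball, and (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
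(a) We may assume that $u>v$ somewhere. Take $\zeta$, $t$ and $x$ as in the previous proof. Since $G=0$, the function $\zeta-2t$ agrees with $v$ outside $K$ and has the same energy in $K$. Hence it is a minimizer, and \eqref{affine} gives the conclusion.

(b) We may assume that $w=u-v>0$ in $W$. Given $x_1\in W$, apply Proposition \ref{average} with $t=w(x_1)/5$, and choose $x\in U\cap B_{\delta/2}(x_1)$ at which (c) holds. By Lemma \ref{jensen} (b), $\nabla f(\nabla u)$ and $\nabla f(\nabla v)$ are a.e. equal to one and the same constant near $x_1$. As $W$ is connected, they equal a constant $z_0$ a.e. in $W$.

The set $\Phi=\{\nabla f=z_0\}$ consists of the minima of $f(\xi)-z_0\cdot\xi$. So it is convex, and $f$ is affine on it. If $\Phi$ had empty interior, it would lie in a hyperplane, and some derivative $e\cdot\nabla w$ would vanish in $W$. Since $w=0$ on $\partial W$, this contradicts Lemma \ref{extreme} applied in $W$.
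\end{proof}

\section{Dilations, source terms and stability}\label{sec-source}

A dilation of the graph of $u$ preserves the values of its gradient and rescales the source. Both proofs in this section use this fact.

\subsection{Variable sources}

\begin{proof}[Proof of Theorem \ref{source}]
We may assume that $K=\{u-v\ge t/2\}$ is non-empty. Let $O\Subset\Omega$ be an open neighbourhood of $K$. Fix $\kappa\in\R$ and $a\in\R^N$. For small $s\in\R$ define, in $O$,
\[
T_sx=(1+s\kappa)x+sa,\qquad u^s=\frac{u\circ T_s}{1+s\kappa},\qquad g^s=(1+s\kappa)\,g\circ T_s.
\]
Then $z^s=z_u\circ T_s$ satisfies $z^s\in\A(\nabla u^s)$ and $-\dv z^s\le g^s$. As $s\to0$, we have $u^s\to u$ uniformly in $O$. So $\phi^s=(u^s-v-t)^+$ vanishes in $O\setminus K$ for small $s$, and it is an admissible test function. By monotonicity,
\[
0\le\int(z^s-z_v)\cdot\nabla\phi^s\le\int(g^s-g)\,\phi^s.
\]
Divide by $s$ and let $s\to0$ from each side. We obtain
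\[
\int_\Omega\big(\kappa g+(a+\kappa x)\cdot\nabla g\big)(u-v-t)^+=0.
\]
Since $\kappa$ and $a$ are arbitrary, this is \eqref{poh}. Under \eqref{cond-g} it forces $u-v\le t$ for every $t>0$.
\end{proof}

\subsection{Quadratic growth}

\begin{proof}[Proof of Theorem \ref{quad}]
Write $I=I(\,\cdot\,;\Omega)$ and $w=\zeta-u$. We may assume that $I(\zeta)<\infty$, $0\in\Omega$ and $u(0)=0$. Note that
\begin{equation}\label{wd}
|w|\le2L\dist(\cdot,\partial\Omega)\le LD.
\end{equation}
For $\tau>0$ let $w^\tau=\min\{(w-\tau)^+,\tau\}$. This function is Lipschitz and has compact support in $\Omega$.

\smallskip
{\bf Claim.} {\it For every $\tau>0$,}
\[
I(u+w^\tau)-I(u)\ge\frac{|\lambda|\,\tau^2}{32\,LD}\,\big|\{w\ge2\tau\}\big|.
\]

By minimality we may assume that $\lambda\ne0$ and that $\{w\ge2\tau\}$ is non-empty, so that $\tau\le LD$. Choose $s>0$ with
\[
|s-1|=\frac{\tau}{8LD},\qquad(s-1)\lambda>0.
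\]
By \eqref{wd}, the open set $O=\{x\in\Omega:sx\in\Omega\}$ contains the compact set $K=\{w\ge\tau\}$. In $O$ define
\[
a(x)=\frac{u(sx)}{s}+\frac\tau2.
\]
A change of variables shows that $a$ is a minimizer in $O$ for the integrand $f(\nabla a)-s\lambda a$. Moreover,
\[
\Big|\frac{u(sx)}s-u(x)\Big|\le|u(sx)-u(x)|+\frac{|s-1|}{s}|u(sx)|\le2LD|s-1|=\frac\tau4.
\]
Hence $u+\tau/4\le a\le u+3\tau/4$ in $O$. The function $\psi=(u+w^\tau-a)^+$ therefore vanishes in $O\setminus K$, and $\psi\ge\tau/4$ in $\{w\ge2\tau\}$. Extend it by zero. Using first the minimality of $u$ and then that of $a$, we get
\begin{align*}
I(u+w^\tau)-I(u)&\ge I(u+w^\tau)-I(u+w^\tau-\psi)\\
&=\int_{\{\psi>0\}}\big[f(\nabla a+\nabla\psi)-f(\nabla a)-s\lambda\psi\big]+(s-1)\lambda\int\psi\\
&\ge(s-1)\lambda\int\psi.
\end{align*}
This proves the Claim.

\smallskip
The functions $w^{2^k}$, $k\in\mathbb Z$, add up to $w^+$. Their gradients equal $\nabla w$ on the disjoint sets $\{2^k<w<2^{k+1}\}$ and vanish a.e. elsewhere. Consequently,
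\[
I(u+w^+)-I(u)=\sum_{k\in\mathbb Z}\big[I(u+w^{2^k})-I(u)\big].
\]
For $r>0$, the sum of $4^k$ over all $k$ with $2^{k+1}\le r$ is at least $r^2/12$. So the Claim gives
\[
I(u+w^+)-I(u)\ge\frac{|\lambda|}{384\,LD}\int_\Omega(w^+)^2.
\]
The same argument, applied to $-u$, $-\zeta$, $f(-\,\cdot)$ and $-\lambda$, bounds $I(u-w^-)-I(u)$ from below in terms of $w^-$. The two energy differences add up to $I(\zeta)-I(u)$.
\end{proof}

\section{The Dirichlet problem and the anisotropic $p$-capacity}\label{sec-dir}

We need the following consequence of De Giorgi's theorem \cite[Chapter 7]{Giu}. Let $f$ have $p$-growth and let $\Omega$ be a bounded Lipschitz domain. Then every minimizer of $\int_\Omega f(\nabla u)-\lambda u$ with prescribed trace is continuous in $\Omega$, and it is continuous in $\overline\Omega$ if the trace is Lipschitz.

\begin{proof}[Proof of Corollary \ref{dir}]
Existence follows from the direct method. By Theorem \ref{var}, for uniqueness it is enough to check that any two minimizers $u,v$ are continuous in $\Omega$ and that $u-v\to0$ at $\partial\Omega$.

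(i) Given $\varepsilon>0$, choose a Lipschitz function $\tilde\varphi$ with $\varphi\le\tilde\varphi\le\varphi+\varepsilon$, and a minimizer $\tilde u$ with trace $\tilde\varphi$. The functions $\min\{u,\tilde u\}$ and $\max\{u,\tilde u\}$ have traces $\varphi$ and $\tilde\varphi$. The sum of their energies equals the sum of those of $u$ and $\tilde u$. Hence $\max\{u,\tilde u\}$ is a minimizer with Lipschitz trace, and so it is continuous in $\overline\Omega$. It follows that $\limsup u\le\varphi+\varepsilon$ at every boundary point. The lower bound is symmetric. Thus $u$, and likewise $v$, attains $\varphi$ continuously.

(ii) Since $(u+v)/2$ is also a minimizer, $f$ is affine on the segment $[\nabla u(x),\nabla v(x)]$ for a.e. $x$. Hence $u-v$ has bounded gradient and zero trace. So it is Lipschitz in $\overline\Omega$ and vanishes on $\partial\Omega$.

(iii) Every function of finite energy is Lipschitz in $\overline\Omega$.

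Finally, if $\lambda=0$ and $f$ is affine near $\xi_0$, then the functions \eqref{trivial}, with $\phi\in C_c^\infty(\Omega)$ and $\varepsilon$ small, are all minimizers with the same trace.
\end{proof}

The function $F^p$, $p>1$, is strictly convex on every ray from the origin, so $\partial F^p$ never satisfies (F1). Theorem \ref{main} therefore gives, for continuous functions and {\it every} norm, the comparison principle that \cite{CMS} proves for strictly convex norms. It applies in bounded and in exterior domains, and it allows any monotone term $\beta(u)$. In particular, the $p$-capacitary function of a bounded Lipschitz domain is unique, and part (c) of \cite[Theorem 1.3]{CMS} needs no assumption on $F$.

\begin{remark}\label{cheeger}
{\rm For the functionals of \cite{CMS}, continuity of the data is not needed. This follows from Cheeger's truncation argument \cite[Theorem 7.14]{Ch}, which we recall. Let $u,v$ minimize $\int F^p(\nabla u)$ with the same trace, in a bounded or an exterior domain. The strict convexity of $r\mapsto r^p$ gives $F(\nabla u)=F(\nabla v)$ a.e. For $c\in\R$, the median of $u$, $v$ and $c$ is admissible. Its gradient vanishes a.e. on the set $E_c$ where $c$ lies strictly between $u$ and $v$, and equals $\nabla u$ or $\nabla v$ a.e. elsewhere. By minimality, $\nabla u=\nabla v=0$ a.e. in $E_c$. The sets $E_c$, $c\in\mathbb Q$, cover $\{u\ne v\}$. So $\nabla(u-v)=0$ a.e., and $u=v$.}
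\end{remark}

\appendix

\section{Non-uniqueness when the equation depends on $x$}\label{app}

Let $N\ge2$, $\Omega=\{1<|x|<2\}$, and let $f$ be the integrand \eqref{h}. It is of class $C^1$, has quadratic growth, and is affine on no open set. For $\phi\in C_c^\infty((1,2))$ with $|\phi'|\le1/2$, put
\[
u(x)=-\tfrac32|x|+\phi(|x|).
\]
All these functions have the same boundary values. They satisfy $1\le|\nabla u|\le2$, and so $\nabla f(\nabla u)=-x/|x|$. Hence they all solve
\[
-\dv\nabla f(\nabla u)=g,\qquad g(x)=\frac{N-1}{|x|}.
\]
Here $g$ is smooth and positive, and $g+x\cdot\nabla g=0$. Thus the strict inequality in \eqref{cond-g} cannot be replaced by a weak one, even if $\kappa\neq0$.

The same functions solve $\dv\big(|x|^{1-N}\nabla f(\nabla u)\big)=0$. So Theorems \ref{main} and \ref{var} also fail, with no source at all, once the integrand is multiplied by a smooth positive weight.

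\end{document}
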